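\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\qc}{qc}

\begin{document}

\title[Non-discrete reflexive group topologies]{The existence of non-discrete reflexive group topologies is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that ZFC does not decide whether every uncountable Abelian group carries a non-discrete Pontryagin reflexive group topology. For each $n=1,2,3$ it is consistent that the groups carrying such a topology are exactly those of infinite exponent together with those of cardinality at least $\aleph_n$. Large cardinals are used only for $n=3$.
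\end{abstract}

\maketitle

\section*{Introduction}

All groups in this paper are Abelian, and all group topologies are Hausdorff. The continuous homomorphisms of a topological group $G$ into $\T=\mathbb{R}/\Z$, with the compact-open topology, form its {\it character group} $G^\wedge$. One calls $G$ {\it reflexive} when the evaluation map $\alpha_G\colon G\to G^{\wedge\wedge}$ is a topological isomorphism.

Gabriyelyan \cite{Gab} asked whether every infinite group carries a non-discrete reflexive topology, and he proved that every group of infinite exponent does. Au\ss enhofer and Gabriyelyan \cite{AG} then showed that a countable reflexive group of finite exponent must be discrete. What remains is the following question.

\begin{problem}
Does every uncountable group admit a non-discrete reflexive group topology?
\end{problem}

A group of finite exponent and of cardinality at least $\cc=2^{\aleph_0}$ contains a copy of the compact group $\Z(p)^\omega$ for some prime $p$, and declaring this copy open gives a locally compact topology. So the Problem concerns the groups of finite exponent with $\aleph_1\leqslant |G|<\cc$. The reflexive pseudocompact groups of \cite{ACDT,GM} and the reflexive $P$-groups of \cite{GRT} are too large to be of use here, and we know of no earlier answer in this range. We prove that the Problem cannot be settled in ZFC.

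Recall that $\non(\mathcal M)$ and $\non(\mathcal N)$ are the least cardinalities of a non-meager and of a non-null set of reals, and that $\pp$ is the pseudo-intersection number. Martin's Axiom (MA) implies $\pp=\cc$. We refer to \cite{Bl} for these cardinals.

\begin{theorem}\label{t1}
The answer to the Problem is independent of {\rm ZFC}, and of ${\rm ZFC}+\neg{\rm CH}$. More precisely:
\begin{enumerate}
\item[(a)] if $\pp>\aleph_1$, then no group of finite exponent and of cardinality $\aleph_1$ admits a non-discrete reflexive topology;
\item[(b)] if $\non(\mathcal M)=\aleph_1$ or $\non(\mathcal N)=\aleph_1$, then every uncountable group admits a non-discrete reflexive topology without infinite compact subsets.
\end{enumerate}
\end{theorem}

The undecidability does not stop at $\aleph_1$. Consider the following possible classifications, where $\exp G$ is the exponent of $G$.
\begin{enumerate}
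\item[$(R_n)$] {\it A group $G$ admits a non-discrete reflexive topology if and only if $\exp G=\infty$ or $|G|\geqslant\aleph_n$.}
\end{enumerate}

\begin{theorem}\label{t2}
Each of $(R_1)$ and $(R_2)$ is consistent with ${\rm ZFC}+\cc=\aleph_3$, provided that {\rm ZFC} is consistent. The same holds for $(R_3)$, provided that a supercompact cardinal with an inaccessible cardinal above it is consistent.
\end{theorem}

Both non-existence results come from a theorem on precompact groups. At $\aleph_2$ it uses the following principle.
\begin{enumerate}
\item[(S)] {\it Let $(\sim_\beta)_{\beta<\omega_1}$ be a decreasing sequence of equivalence relations on $\omega_2$ whose intersection is equality. Then there is a closed unbounded set $E\subseteq\omega_2$ such that, whenever $\delta\in E$ and $\delta\leqslant x<\omega_2$, the $\sim_\beta$-class of $x$ is disjoint from $\delta$ for some $\beta$.}
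\end{enumerate}
We derive (S) from a principle of Mohammadpour and Veli\v{c}kovi\'c \cite{MV}, and we show that it is compatible with $\pp>\aleph_2$.

\begin{theorem}\label{t3}
Suppose that $\kappa=\aleph_1<\pp$, or that $\kappa=\aleph_2<\pp$ and {\rm (S)} holds. Then:
\begin{enumerate}
\item[(a)] every precompact reflexive group of weight at most $\kappa$ is compact;
\item[(b)] every reflexive group of cardinality at most $\kappa$ without infinite compact subsets is discrete;
\item[(c)] every reflexive group of finite exponent and of cardinality at most $\kappa$ is discrete.
\end{enumerate}
\end{theorem}

For countable weight, (a) follows from the theorem of Au\ss enhofer \cite{Aus} and Chasco \cite{Ch} that metrizable reflexive groups are complete. In the other direction, Bruguera and Tkachenko \cite[Theorem 4.7]{BT} found a proper dense reflexive subgroup in every compact group of weight at least $\cc$. Their bound cannot be lowered to $\aleph_1$ in ZFC.

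\begin{corollary}\label{c4}
The assertion that every non-metrizable compact group has a proper dense reflexive subgroup is independent of ${\rm ZFC}+\neg{\rm CH}$.
\end{corollary}

We write $\Lambda^{(\kappa)}$ for the direct sum of $\kappa$ copies of a group $\Lambda$, $\langle X\rangle$ for the subgroup generated by $X$, and $X^\perp$ for the annihilator of $X$. For $t\in\T$ let $\|t\|$ be the distance from $t$ to $0$, and put $\T_+=\{t:\|t\|\leqslant 1/4\}$. The {\it polar} and the {\it quasi-convex hull} of a subset $C$ of a topological group $H$ are
\[
C^\triangleright=\{\chi\in H^\wedge:\chi(C)\subseteq\T_+\},\qquad
\qc(C)=\{x\in H:\chi(x)\in\T_+\text{ for all }\chi\in C^\triangleright\}.
\]
The following standard facts will be used.
\begin{enumerate}
\item[(F1)] If $t,2t,\dots,mt\in\T_+$, then $\|t\|\leqslant 1/(4m)$. In particular, $\T_+$ contains no non-zero subgroup.
\item[(F2)] The character group of a reflexive group is reflexive. The polar of a neighborhood of zero is compact \cite[(1.5)]{Ban}. Hence, if $H$ is reflexive and $C\subseteq H$ is compact, then $\qc(C)=\alpha_H^{-1}(C^{\triangleright\triangleright})$ is compact.
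\item[(F3)] A topological group with a reflexive open subgroup is reflexive \cite{BCM}.
\item[(F4)] If $G$ has the weakest topology in which all members of a point-separating group $Y$ of characters are continuous, then $G$ is precompact and $G^\wedge=Y$ algebraically \cite{CR}.
\end{enumerate}

\section{The Proofs}

We begin with two reductions. A group of regular uncountable cardinality $\kappa$ contains $\Z^{(\kappa)}$ or $\Z(p)^{(\kappa)}$ for some prime $p$. A topology on this subgroup extends to the whole group so that the subgroup is open. The extension preserves reflexivity, by (F3), as well as non-discreteness and the absence of infinite compact subsets. So for the existence results it suffices to topologize $\Z^{(\kappa)}$ and $\Z(p)^{(\kappa)}$.

For the non-existence results we pass to the character group.

\begin{lemma}\label{l5}
In a reflexive group $G$ of finite exponent with $|G|<\cc$ every compact set is finite.
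\end{lemma}

\begin{proof}
Let $C\subseteq G$ be compact. Since $\exp G$ is finite, $C'=\bigcup_{x\in C}\langle x\rangle$ is compact. By (F1), the polar of $C'$ is the subgroup $C^\perp$, and $\qc(C')$ is the common kernel of the members of $C^\perp$. By (F2), $\qc(C')$ is therefore a compact subgroup containing $C$. It is finite, because an infinite compact group has at least $\cc$ elements.
\end{proof}

Since $\pp\leqslant\cc$, part (c) of Theorem \ref{t3} follows from part (b). Now let $G$ be a reflexive group without infinite compact subsets, and let $K$ be the compact group of all homomorphisms $G\to\T$. The topology of $G^\wedge$ is that of pointwise convergence, and $G^\wedge$ separates the points of $G$. Thus
\begin{equation}\label{e1}
\begin{gathered}
G^\wedge \text{ is a dense reflexive subgroup of } K,\\
\text{and } G^\wedge=K \text{ if and only if } G \text{ is discrete.}
\end{gathered}
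\end{equation}
For infinite $G$ the weight of $K$ is $|G|$, so (b) follows from (a).

To prove (a) we regard a precompact group as a dense subgroup of its completion. In Subsections \ref{s1} and \ref{s4}, {\it $K$ is a compact group, $A=K^\wedge$, and $H$ is a dense reflexive subgroup of $K$.} We have to show that $H=K$ when $|A|\leqslant\kappa$. The elements of $K$ are viewed as homomorphisms $A\to\T$, so that $K$ has the topology of pointwise convergence, and $H^\wedge=A$ algebraically. Closures are taken in $K$. If $C\subseteq H$ is compact, then by (F2) the subset $\qc(C)$ of $H$ is closed in $K$.

\subsection{The case $\aleph_1$: non-existence}\label{s1}

The first lemma adapts the argument for metrizable groups.

\begin{lemma}\label{l6}
If $|A|<\pp$, then $H$ contains the closure of each of its countable subsets.
\end{lemma}

\begin{proof}
Let $D\subseteq H$ be countable and $x\in\overline D\setminus D$. The traces on $D$ of the basic neighborhoods of $x$ form a filter base of fewer than $\pp$ infinite sets. An infinite pseudo-intersection of this base is a sequence $(x_k)$ in $D$ converging to $x$.

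For $a\in A$ and $n\geqslant1$ choose $f_a(n)$ such that $\|(x_k-x)(a)\|\leqslant4^{-n}$ for all $k\geqslant f_a(n)$. Since $\pp$ does not exceed the bounding number $\mathfrak b$, one function $f$ eventually dominates every $f_a$. Put $y_n=x_{f(n)}$ and $d_n=y_{n+1}-y_n$. Then $y_n\to x$, and for each $a\in A$ we have $\|d_n(a)\|\leqslant 2\cdot4^{-n}$ for all large $n$. Hence
\[
C=\{0\}\cup\{jd_n: n\geqslant1,\ 1\leqslant j\leqslant2^n\}
\]
is a null sequence together with its limit, so it is a compact subset of $H$.

If $a\in C^\triangleright$, then (F1) gives $\|d_n(a)\|\leqslant 2^{-n-2}$ for {\it all} $n\geqslant1$. Therefore
\[
y_{m+1}-y_1=d_1+\dots+d_m\in\qc(C)\quad\text{for every } m.
\]
As $\qc(C)$ is closed in $K$, we obtain $x-y_1\in\qc(C)\subseteq H$.
\end{proof}

The next lemma replaces sequences by transfinite sequences. The compact set in its proof is modeled on those which make Leptin's group and $\Sigma$-products with the $P$-topology non-reflexive (see \cite{GRT}).

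\begin{lemma}\label{l7}
Let $\mu$ be an uncountable cardinal such that $H$ contains the closure of each of its subsets of cardinality less than $\mu$.
\begin{enumerate}
\item[(i)] Let $A$ be the union of an increasing chain of subgroups $(X_\alpha)_{\alpha<\mu}$, and let $x\in K$. If for each $\alpha$ some $x_\alpha\in H$ agrees with $x$ on $X_\alpha$, then $x\in H$.
\item[(ii)] If $|A|\leqslant\mu$, then $H=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $y_0=0$. For $0<\alpha<\mu$ choose, by compactness,
\[
y_\alpha\in\bigcap_{\beta<\alpha}\overline{\{x_\gamma:\beta\leqslant\gamma<\alpha\}}.
\]
Then $y_\alpha\in H$, and $y_\alpha$ agrees with $x$ on $X_\beta$ for each $\beta<\alpha$. So $d_\alpha=x_\alpha-y_\alpha$ belongs to $H$ and vanishes on $X_\beta$ for each $\beta<\alpha$.

Let $C$ be the closure of $\bigcup_{\alpha<\mu}\langle d_\alpha\rangle$. We claim that $C\subseteq H$. Take $z\in C$. If $z$ lies in the closure of $\bigcup_{\alpha\leqslant\beta}\langle d_\alpha\rangle$ for some $\beta<\mu$, then $z\in H$ by hypothesis. Otherwise $z$ lies in the closure of $\bigcup_{\alpha>\beta}\langle d_\alpha\rangle$ for every $\beta$. In that case $z$ vanishes on every $X_\beta$, so $z=0$.

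Thus $C$ is a compact subset of $H$. By (F1), every $d_\alpha$ vanishes on $C^\triangleright$. So $\qc(C)$ contains the subgroup generated by all the $d_\alpha$, and hence it contains the closure $L$ of this subgroup. In particular, $L\subseteq H$. If $x_\gamma\in L$ for all $\gamma<\alpha$, then $y_\alpha\in L$ and $x_\alpha=y_\alpha+d_\alpha\in L$. By induction all $x_\alpha$ belong to $L$, and so does their limit $x$.

(ii) Write $A$ as the union of an increasing chain $(X_\alpha)_{\alpha<\mu}$ of subgroups of cardinality less than $\mu$. Fix $x\in K$ and $\alpha<\mu$. For each finite $F\subseteq X_\alpha$ and each $n\geqslant1$ pick an element of $H$ which is within $1/n$ of $x$ on $F$. Fewer than $\mu$ elements are picked, so their closure is a compact subset of $H$. It contains an element agreeing with $x$ on $X_\alpha$. Now (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} for $\kappa=\aleph_1$]
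If $|A|\leqslant\aleph_1<\pp$, then Lemma \ref{l6} allows us to use Lemma \ref{l7}(ii) with $\mu=\aleph_1$. Hence $H=K$.
\end{proof}

\subsection{The case $\aleph_1$: existence}\label{s2}

As in \cite{ACDT,GM}, we obtain reflexivity by removing all infinite compact sets from a precompact group and from its character group. A symmetric pairing does both at once (compare \cite{Tk}). The use of Haar measure to exclude convergent sequences is well known; see \cite{CRT}.

\begin{lemma}\label{l8}
Let $\Lambda$ be $\Z$ or $\Z(p)$. If $\non(\mathcal M)=\aleph_1$ or $\non(\mathcal N)=\aleph_1$, then $G=\Lambda^{(\omega_1)}$ has a precompact reflexive topology without infinite compact subsets.
\end{lemma}

\begin{proof}
Let $(e_\alpha)_{\alpha<\omega_1}$ be the standard generators of $G$, and let $G_\gamma=\langle e_\alpha:\alpha<\gamma\rangle$. For $\omega\leqslant\gamma<\omega_1$ let $K_\gamma$ be the compact group of all homomorphisms $G_\gamma\to\T$. It is a perfect Polish space, and its Haar measure has no atoms. So there is a set $Y_\gamma\subseteq K_\gamma$ of cardinality $\aleph_1$ which is non-meager or non-null. After adding countably many elements to $Y_\gamma$, we may assume that
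\begin{equation}\label{e2}
\text{for } \beta<\gamma \text{ and } g\in G_\gamma\setminus G_\beta, \text{ some } y\in Y_\gamma \text{ has } y(G_\beta)=0,\ y(g)\neq0.
\end{equation}

{\bf 1.} {\it The topology.} There are $\aleph_1$ pairs $(\gamma,y)$ with $y\in Y_\gamma$. Assign to them distinct countable ordinals $\xi(\gamma,y)\geqslant\gamma$. If $\xi=\xi(\gamma,y)$, let $x_\xi\colon G_\xi\to\T$ be a homomorphism extending $y$. For all other $\xi$ let $x_\xi=0$. Define a symmetric biadditive map $b\colon G\times G\to\T$ by
\[
b(e_\xi,e_\xi)=0,\qquad b(e_\alpha,e_\xi)=b(e_\xi,e_\alpha)=x_\xi(e_\alpha)\quad(\alpha<\xi).
\]
This is well defined also for $\Lambda=\Z(p)$, since then all the prescribed values are annihilated by $p$.

Give $G$ the weakest topology in which the characters $b(\cdot,h)$, $h\in G$, are continuous. Each $y\in Y_\gamma$ is the restriction of one of them, namely of $b(\cdot,e_{\xi(\gamma,y)})$. By (\ref{e2}) all subgroups $G_\beta$ are closed, including $G_0=\{0\}$. So $G$ is Hausdorff and precompact.

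{\bf 2.} {\it Every compact subset of $G$ is finite.} Otherwise some closed countable subgroup $G_\gamma$, $\gamma\geqslant\omega$, contains an infinite compact set. A countable compact space is metrizable, so $G_\gamma$ contains a one-to-one sequence $u_n\to0$. The Borel subgroup
\[
B=\{x\in K_\gamma: x(u_n)\to0\}
\]
contains $Y_\gamma$. By the theorem of Pettis or that of Steinhaus, $B$ is open. Then $B^\perp$ is finite, so for all large $n$ the element $u_n$ defines a non-trivial character of $B$, and $\int_B e^{2\pi i x(u_n)}\,dx=0$. By dominated convergence, however, these integrals tend to the measure of $B$, which is positive. This is a contradiction.

{\bf 3.} {\it $G$ is reflexive.} By item {\bf 2}, $G^\wedge$ has the topology of pointwise convergence. By (F4) and the symmetry of $b$, the map $j\colon G\to G^\wedge$, $j(h)=b(\cdot,h)$, is a topological isomorphism. Hence so is its adjoint $j^\wedge\colon G^{\wedge\wedge}\to G^\wedge$. Symmetry also gives $j^\wedge\circ\alpha_G=j$. Therefore $\alpha_G$ is a topological isomorphism.
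\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} and Corollary \ref{c4}]
Part (a) of the theorem is Theorem \ref{t3}(c) for $\kappa=\aleph_1$. Part (b) follows from Lemma \ref{l8} and the first reduction, because an infinite precompact group is not discrete. The hypothesis of (a) follows from ${\rm MA}+\neg{\rm CH}$. The hypothesis of (b) holds, together with $\neg{\rm CH}$, after adding at least $\aleph_2$ Cohen reals \cite{Bl}.

If $\pp>\aleph_1$, then by Theorem \ref{t3}(a) no compact group of weight $\aleph_1$ has a proper dense reflexive subgroup. Under the hypothesis of (b), let $K$ be compact and non-metrizable. Give the uncountable group $K^\wedge$ the topology provided by (b). By (\ref{e1}), its character group is a proper dense reflexive subgroup of $K$.
\end{proof}

\subsection{The case $\aleph_2$: existence}\label{s3}

One might expect MA to exclude all cardinalities below $\cc$. The next lemma shows that it does not.

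A {\it $P$-group} is a topological group whose $G_\delta$-sets are open. By \cite[Theorem 5.4]{GRT}, a $P$-group $G$ is reflexive if and only if every compact subset of $G^\wedge$ annihilates an open subgroup of $G$. It is also proved in \cite{GRT} that $\Z(p)^{\omega_1}$ is reflexive in the topology generated by its $G_\delta$-sets. We show that the group so obtained stays reflexive when reals are added by ccc forcing.

\begin{lemma}\label{l9}
Let $V$ be a model of $2^{\aleph_1}=\aleph_2$, and let $W$ be a ccc forcing extension of $V$. Then in $W$ the group $\Z(p)^{(\omega_2)}$ admits a non-discrete reflexive topology for every prime $p$.
\end{lemma}

\begin{proof}
Let $G$ be the group $\Z(p)^{\omega_1}$ of $V$. In $W$ it is isomorphic to $\Z(p)^{(\omega_2)}$. The subgroups $U_\alpha=\{g\in G:g|_\alpha=0\}$, $\alpha<\omega_1$, form a base at zero of a topology which makes $G$ a non-discrete $P$-group. Let $T$ be the set of functions in $V$ from countable ordinals to $\Z(p)$. The sets $[t]=\{g\in G:t\subseteq g\}$, $t\in T$, form a base of this topology.

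{\bf 1.} {\it In $W$, an intersection of $\aleph_1$ dense open subsets of $G$ is dense.} This is the argument of Easton's lemma. Work in $V$, and let $\dot O_\xi$, $\xi<\omega_1$, be names which are forced to denote dense open sets.

Given $\xi$ and $t\in T$, construct an increasing sequence $(t_i)$ in $T$ with $t_0=t$, and pairwise incompatible conditions $q_i$, such that $q_i$ forces $[t_{i+1}]\subseteq\dot O_\xi$. Take unions at limit steps, and continue until the $q_i$ form a maximal antichain. This happens at a countable step. The last term $t'\supseteq t$ is such that every condition forces $[t']\subseteq\dot O_\xi$.

Starting from any $t$ and doing this for all $\xi<\omega_1$ in turn, we get $g\in[t]$ which is forced to lie in every $\dot O_\xi$.

{\bf 2.} {\it $G$ is reflexive in $W$.} Work in $W$, and suppose that a compact set $C\subseteq G^\wedge$ annihilates no $U_\alpha$. Choose $\chi_\alpha\in C$ with $\chi_\alpha(U_\alpha)\neq0$. For uncountable $I\subseteq\omega_1$ and $\beta<\omega_1$, the set
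\[
O(I,\beta)=\{g\in G:\chi_\alpha(g)\neq0\text{ for some }\alpha\in I\setminus\beta\}
\]
is open. It is dense, since for $\alpha\geqslant\gamma$ the character $\chi_\alpha$ is not constant on any coset of $U_\gamma$.

We choose $g_\xi\in U_\xi$, $\xi<\omega_1$, recursively so that all finite intersections of the sets $I_\xi=\{\alpha:\chi_\alpha(g_\xi)\neq0\}$ are uncountable. At step $\xi$, let $I$ run through $\omega_1$ itself and the countably many finite intersections of the sets $I_\eta$, $\eta<\xi$. By item {\bf 1} there is $g_\xi\in U_\xi$ lying in $O(I,\beta)$ for all these $I$ and all $\beta$. This $g_\xi$ is as required.

Let $\chi\in C$ be the limit of $(\chi_\alpha)$ along an ultrafilter containing all $I_\xi$. The characters of $G$ take values in a finite subgroup of $\T$, so $\chi(g_\xi)\neq0$ for every $\xi$. For the same reason $\ker\chi$ is open, so it contains some $U_\xi$. This is a contradiction.
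\end{proof}

\subsection{The case $\aleph_2$: non-existence}\label{s4}

By Lemma \ref{l9}, the inequality $\pp>\aleph_2$ alone is not enough here. What is missing between Lemma \ref{l6} and Lemma \ref{l7}(ii) is control of the closures of sets of cardinality $\aleph_1$. The principle (S) supplies it through the following decomposition.

\begin{lemma}\label{l10}
Assume {\rm (S)}. Let $G$ be a group with $|G|\leqslant\aleph_2$, and let $(U_\alpha)_{\alpha<\omega_1}$ be a decreasing chain of subgroups with intersection $\{0\}$. Then $G$ is the union of an increasing chain of subgroups $(X_\alpha)_{\alpha<\omega_1}$ such that $X_\alpha\cap U_\alpha=\{0\}$ for all $\alpha$.
\end{lemma}

\begin{proof}
Take the $U_\alpha$ as a base at zero. Then $G$ is a $P$-group, so countable unions of closed sets are closed.

First, $G$ is the union of a continuous increasing chain of closed subgroups of cardinality at most $\aleph_1$ which starts with $\{0\}$. For $|G|\leqslant\aleph_1$ this is trivial. Otherwise identify the set $G$ with $\omega_2$, apply (S) to the congruences modulo the $U_\beta$, and intersect $E$ with a closed unbounded set of ordinals which are subgroups.

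Next we refine the chain. Between consecutive terms $B\subseteq B'=\{b_i:i<\omega_1\}$ insert the subgroups $B+\langle b_j:j<i\rangle$, $i<\omega_1$. Each of them is a countable union of cosets of $B$, so it is closed. We obtain a continuous increasing chain $(G_\nu)$ of closed subgroups with union $G$, where $G_0=\{0\}$ and $G_{\nu+1}=G_\nu+\langle c_\nu\rangle$ for suitable $c_\nu$.

The set $G_{\nu+1}\setminus G_\nu$ is a countable union of cosets of $G_\nu$. So it is closed, and it misses some $U_\beta$. The group $\langle c_\nu\rangle\cap G_\nu$ is cyclic, so it lies in the subgroup generated by finitely many $c_\eta$ with $\eta<\nu$. Hence we can choose $h(\nu)<\omega_1$ by recursion so that
\begin{align}
&(G_{\nu+1}\setminus G_\nu)\cap U_{h(\nu)}=\emptyset,\label{e3}\\
&\langle c_\nu\rangle\cap G_\nu\subseteq\langle c_\eta:\eta<\nu,\ h(\eta)\leqslant h(\nu)\rangle.\label{e4}
\end{align}

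Put $X_\alpha=\langle c_\nu:h(\nu)\leqslant\alpha\rangle$. These subgroups increase and cover $G$. Let $0\neq x\in X_\alpha$. Write $x$ as an integer combination of the generators of $X_\alpha$ in such a way that the largest index $\nu$ which occurs is as small as possible. The term with index $\nu$ does not lie in $G_\nu$, since otherwise (\ref{e4}) would replace it by generators of $X_\alpha$ with smaller indices. So $x\in G_{\nu+1}\setminus G_\nu$. As $U_\alpha\subseteq U_{h(\nu)}$, (\ref{e3}) gives $x\notin U_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} for $\kappa=\aleph_2$]
Assume (S) and $|A|\leqslant\aleph_2<\pp$. By Lemma \ref{l7}(ii) with $\mu=\aleph_2$, it suffices to prove that $\overline D\subseteq H$ for every set $D=\{z_\gamma:\gamma<\omega_1\}\subseteq H$. Put
\[
U_\alpha=\{a\in A:z_\gamma(a)=0\text{ for all }\gamma<\alpha\},\qquad U=\bigcap_{\alpha<\omega_1}U_\alpha.
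\]
The annihilator $U_\alpha^\perp$ is the closure of the countable group $\langle z_\gamma:\gamma<\alpha\rangle$. By Lemma \ref{l6} it is contained in $H$.

Apply Lemma \ref{l10} to $A/U$ and its subgroups $U_\alpha/U$. Taking preimages, we write $A$ as the union of an increasing chain $(X_\alpha)_{\alpha<\omega_1}$ with $X_\alpha\cap U_\alpha=U$.

Let $x\in\overline D$. Since $x$ vanishes on $U$, there is a homomorphism $X_\alpha+U_\alpha\to\T$ which equals $x$ on $X_\alpha$ and $0$ on $U_\alpha$. Extend it to $x_\alpha\in K$. Then $x_\alpha\in U_\alpha^\perp\subseteq H$. By Lemma \ref{l6} and Lemma \ref{l7}(i) with $\mu=\aleph_1$, we get $x\in H$.
\end{proof}

It remains to find a model of (S) and $\pp>\aleph_2$. Let $\theta$ be a large regular cardinal. An elementary submodel $M$ of $H_\theta$ is {\it $\omega_1$-guessing} if the following holds: whenever a set $f\subseteq M$ is contained in a member of $M$, and $f\cap a\in M$ for all countable $a\in M$, there is $g\in M$ with $f=g\cap M$.

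The principle ${\rm FS}(\omega_2,\omega_1)$ of \cite[Section 1]{MV} says that for every $X\in H_{\omega_3}$ there is a family of $\omega_1$-guessing models $M$ of cardinality $\aleph_1$, with $X\in M$, such that the sets $M\cap\omega_2$ form an unbounded subset of $\omega_2$ which is closed under suprema of increasing $\omega_1$-sequences. By the main theorem of \cite{MV}, this principle holds in a forcing extension if there is a supercompact cardinal with an inaccessible cardinal above it.

\begin{lemma}\label{l11}
${\rm FS}(\omega_2,\omega_1)$ implies {\rm (S)}, and {\rm (S)} implies $\cc\geqslant\aleph_2$.
\end{lemma}

\begin{proof}
Let $X=(\sim_\beta)_{\beta<\omega_1}$ be as in (S). Call $\delta<\omega_2$ {\it good} if each $x$ with $\delta\leqslant x<\omega_2$ has a class disjoint from $\delta$. The supremum of countably many good ordinals is good. So it suffices to show that $\delta=M\cap\omega_2$ is good for each model $M$ given by ${\rm FS}(\omega_2,\omega_1)$ for $X$. The closure in $\omega_2$ of the set of these ordinals is then the required set $E$. Note that $\omega_1\subseteq M$.

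For $x<\omega_2$ let $f_x(\beta)$ be the least element of the $\sim_\beta$-class of $x$. The map $x\mapsto f_x$ is one-to-one and belongs to $M$. Suppose that all classes of $x$ meet $\delta$. Then $f_x\subseteq\omega_1\times\delta\subseteq M$. For $\beta<\omega_1$ and $y=f_x(\beta)$ we have $f_x|_\beta=f_y|_\beta\in M$. Hence $f_x\cap a\in M$ for all countable $a\in M$, and so $f_x=g\cap M$ for some $g\in M$. By elementarity $g$ is a function with domain $\omega_1$. Therefore $g\subseteq M$ and $f_x=g\in M$. It follows that $x\in M$, that is, $x<\delta$.

For the second assertion assume CH. Take distinct functions $r_x\colon\omega_1\to\{0,1\}$, $x<\omega_2$, and let $x\sim_\beta y$ mean $r_x|_\beta=r_y|_\beta$. There are at most $\aleph_1$ classes altogether, so every sufficiently large $\delta<\omega_2$ meets all of them. Thus (S) fails.
\end{proof}

Centered forcing is known to preserve some related principles, such as the failure of the weak Kurepa Hypothesis \cite{HLS}. For (S) there is a short direct argument.

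\begin{lemma}\label{l12}
The principle {\rm (S)} is preserved by finite support iterations of $\sigma$-centered forcing notions.
\end{lemma}

\begin{proof}
Assume (S), and let $\mathbb B$ be the Boolean completion of such an iteration. It satisfies the ccc.

{\bf 1.} {\it Any $\aleph_2$ non-zero elements of $\mathbb B$ are covered by countably many ultrafilters.} For each iterand fix a name for a sequence of centered sets covering it. Call a condition $q$ {\it determined} if there is a function $s_q\colon\operatorname{supp}q\to\omega$ such that, for each $\gamma\in\operatorname{supp}q$, the condition $q|_\gamma$ forces $q(\gamma)$ into the centered set with number $s_q(\gamma)$. Induction on the length of the iteration shows that determined conditions are dense. It also shows that finitely many of them have a common extension whenever the union of their functions $s_q$ is a function.

Choose a determined condition $q(b)$ below each of the given elements $b$, and let $J$ be the union of their supports. By Lemma \ref{l11}, $|J|\leqslant\aleph_2\leqslant\cc$. By the Hewitt--Marczewski--Pondiczery theorem, $\omega^J$ has a countable dense subset $\{w_n:n<\omega\}$. The sets $\{b:s_{q(b)}\subseteq w_n\}$ are centered and cover the given elements. Extend each of them to an ultrafilter.

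{\bf 2.} {\it {\rm (S)} holds in the extension.} Take a name which is forced to denote a sequence $(\sim_\beta)$ as in (S), and let $b(x,y,\beta)\in\mathbb B$ be the Boolean value of the statement $x\sim_\beta y$. Cover the non-zero elements of this form by ultrafilters $\mathcal U_n$, $n<\omega$. In the ground model define
\[
x\sim^n_\beta y\iff b(x,y,\beta)\in\mathcal U_n.
\]
For each $n$ this is a decreasing sequence of equivalence relations. If $x\neq y$, then $b(x,y,\beta)$ decreases to $0$, so by the ccc it equals $0$ for large $\beta$. Hence the intersection of each sequence is equality.

By (S), one closed unbounded set $E$ works for all these countably many sequences. Let $\delta\in E$ and $\delta\leqslant x<\omega_2$. There is a single $\beta<\omega_1$ such that for every $n$ the $\sim^n_\beta$-class of $x$ misses $\delta$. For $y<\delta$ the element $b(x,y,\beta)$ then lies in no $\mathcal U_n$, so it is $0$. Thus the $\sim_\beta$-class of $x$ is forced to miss $\delta$, and $E$ witnesses (S) for $(\sim_\beta)$ in the extension.
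\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Groups of infinite exponent always admit a non-discrete reflexive topology \cite{Gab}, and countable groups of finite exponent never do \cite{AG}. So only uncountable groups of finite exponent have to be considered.

Add $\aleph_3$ Cohen reals to a model of GCH. In the extension $\cc=\aleph_3$ and $\non(\mathcal M)=\aleph_1$, so $(R_1)$ holds by Theorem \ref{t1}(b).

Force ${\rm MA}+\cc=\aleph_3$ over a model of GCH by the usual ccc iteration. In the extension $(R_2)$ holds by Theorem \ref{t1}(a) and Lemma \ref{l9}.

Finally, start with the model of \cite{MV}, which satisfies (S) by Lemma \ref{l11}. Add a Cohen subset of $\omega_3$ with conditions of cardinality at most $\aleph_2$. This forces $2^{\aleph_2}=\aleph_3$. It adds no new $\omega_2$-sequences, so it preserves (S). Now force $\pp=\cc=\aleph_3$ by the usual finite support iteration, of length $\omega_3$, of $\sigma$-centered forcing notions of cardinality at most $\aleph_2$. By Lemma \ref{l12}, (S) still holds. By Theorem \ref{t3}(c), no group of finite exponent and of cardinality at most $\aleph_2$ admits a non-discrete reflexive topology. Every larger group of finite exponent contains some $\Z(p)^\omega$, so it admits one. Hence $(R_3)$ holds.
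\end{proof}

We do not know whether large cardinals are needed for $(R_3)$, or whether $(R_n)$ is consistent for any $n\geqslant4$.

\end{document}
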